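\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Hyperelliptic Jacobians, products and pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two principal theorems of Naranjo and Pirola on hyperelliptic Jacobians. The first says that the isogeny class of a very general hyperelliptic Jacobian of genus $g\ge 4$ contains no other Jacobian. We deduce it from a count of curves on an abelian surface, by specializing to a product of Jacobians. No semiabelian variety is needed.

The second says that a family of $g$-dimensional principally polarized quotients of hyperelliptic Jacobians has at most $2g-1$ moduli. We deduce it from the base point free pencil trick on the projective line.
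\end{abstract}

\maketitle
\pagestyle{plain}

\section{Introduction}

Torelli's theorem recovers a curve from its Jacobian, seen as a principally polarized abelian variety (ppav). For sufficiently general curves the isogeny class of the Jacobian is already enough. Bardelli and Pirola \cite{BP} showed this for a very general curve of genus $g\ge 4$, and Marcucci, Naranjo and Pirola \cite{MNP} extended it to subvarieties of $\mathcal M_g$ of small codimension. The hyperelliptic locus $\mathcal H_g$ is the subject of the paper \cite{NP} of Naranjo and Pirola. That paper rests on two theorems with unrelated proofs, and the purpose of this note is to simplify both. The first one is \cite[Theorem 1.1]{NP}:

\begin{thm}\label{isogeny}
Let $C$ be a very general hyperelliptic curve of genus $g$, let $D$ be a smooth curve and let $f:JD\lra JC$ be an isogeny. Suppose that $g\ge 4$, or that $g=3$ and $D$ is hyperelliptic. Then there is an isomorphism $D\cong C$ under which $f$ becomes the multiplication by a non-zero integer.
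\end{thm}

The proof in \cite{NP} has a gap. It was found and repaired by de Gaay Fortman and Schreieder \cite{dGFS}, who also extend the theorem to powers of $JC$. Both papers follow \cite{BP} and let $C$ acquire a non-separating node. They pass to a limit isogeny of semiabelian varieties and compare extension classes as the node moves. They then study, through the Gauss map, the curves on the surfaces $m(\tilde D_0-\tilde D_0)$, where $\tilde D_0$ is the normalized limit of $D$. The case of hyperelliptic $D$ is settled beforehand by another argument. Finally several degenerations (four in \cite{dGFS}) are combined to determine the lattice $\Lambda=f_*H_1(D,\mathbb Z)$.

We keep from \cite{BP} the goal of showing that $\Lambda=nH_1(C,\mathbb Z)$, but we use none of these steps, and we never leave $\mathcal A_g$. We specialize $JC$ to a product $JC_1\times JC_2$, with $C_1$ of genus $2$. When $C_1$ is fixed, $C_2$ still has $2g-5$ moduli, whereas the smooth curves that could be the limit of $D$ have at most $2g-6$. So the limit of $JD$ is a product too, which means that $\Lambda$ is stable under a projector. The monodromy conjugates of this projector generate the full matrix ring, and the theorem follows.

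The count of moduli is of a known kind. Curves whose Jacobians have extra endomorphisms were counted by Ciliberto, van der Geer and Teixidor i Bigas \cite{CGT}. The bound we need for curves on an abelian surface is standard (see \cite[Section 4]{DS} and \cite[Proposition 5.2]{Ma}), and the rigidity of the hyperelliptic ones is due to Pirola \cite{Pi}. We include proofs of both. Decomposable ppav are also a familiar tool in the study of special subvarieties of the Torelli locus (see \cite{Ha} and \cite{MO}), and they serve in \cite{dGFS} to analyse polarizations on powers. What we have not seen elsewhere is their use to determine $\Lambda$.

\vskip 3mm
The second result is \cite[Theorem 1.4]{NP}:

\begin{thm}\label{quotient}
Let $g\ge 3$ and let $\mathcal Y\subset \mathcal A_g$ be a closed irreducible subvariety of dimension at least $2g$. If $A\in\mathcal Y$ is very general, then no hyperelliptic curve $C$, of any genus, admits a dominant map $JC\lra A$.
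\end{thm}

Naranjo and Pirola choose a pencil of holomorphic forms and find an infinitesimal deformation killing it. They then show that the associated adjoint form vanishes and apply the adjoint theorem of Collino and Pirola \cite{CP}. We use their pencil and their count of $2g-1$ linear conditions, but we replace the adjoint construction by Castelnuovo's base point free pencil trick for binary forms.

\vskip 3mm
Section 2 contains the proof of Theorem \ref{isogeny} and section 3 that of Theorem \ref{quotient}. No result of \cite{NP} or \cite{dGFS} is used. The applications to cubic threefolds, $d$-gonal curves and Kummer varieties follow from the two theorems as in \cite{NP}. We do not discuss the powers treated in \cite{dGFS}, nor the case of dimension $2g-1$ studied in \cite[Theorem 1.6]{NP} and \cite{BPZ}.

\vskip 3mm
The ground field is $\mathbb C$, and smooth curves are projective and connected. ``Very general'' means outside countably many proper closed subvarieties. A subset of a moduli space \emph{has at most $d$ moduli} if it is contained in a countable union of subvarieties of dimension at most $d$.

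\section{Isogenies onto a very general hyperelliptic Jacobian}

In this section we prove Theorem \ref{isogeny}. The geometry is in Lemma \ref{count} and the linear algebra in Lemma \ref{ring}.

\begin{rem}\label{standard}
We use the following standard facts.
\begin{enumerate}[(a)]
\item A very general hyperelliptic curve $C$ of genus at least $2$ has $\End(JC)=\mathbb Z$ (see for instance \cite{Za}). In particular $JC$ is simple and has Picard number $1$.
\item A ppav in the closure in $\mathcal A_g$ of the locus of Jacobians (resp.\ hyperelliptic Jacobians) is either the Jacobian of a smooth (resp.\ smooth hyperelliptic) curve or a product of two ppav of positive dimension. This follows from the properness of the Torelli map on curves of compact type (cf.\ \cite{Ho}).
\item An isogeny class contains countably many ppav, and hence the Jacobians of at most countably many smooth curves.
\item By the theory of Hilbert schemes, maps from smooth curves to polarized abelian varieties fall into countably many algebraic families. To bound the dimension of the image of such a family in a moduli space, we may cut its base down to a smooth variety $S$ of that dimension on which the moduli map has finite fibres.
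\end{enumerate}
\end{rem}

\begin{lem}\label{count}
Fix an abelian surface $A$ and an integer $g\ge 3$. Let $\Sigma_A\subset\mathcal M_g$ be the set of curves $D$, assumed hyperelliptic if $g=3$, such that $JD$ is isogenous to $A\times B$ for some simple abelian variety $B$. Then $\Sigma_A$ has at most $2g-6$ moduli.
\end{lem}

\begin{proof}
Let $D\in\Sigma_A$. Composing an Abel--Jacobi map with the surjection $JD\to A$ we get a map $\varphi:D\to A$. If $D'$ is the normalization of $\varphi(D)$, the surjection factors as $JD\to JD'\to A$. Both arrows are onto and, as $B$ is simple, one of them is an isogeny. So $D'$ has genus $2$ or $g$.

\vskip 2mm
\textbf{Case 1:} $D'$ has genus $2$. Then $JD'$ is isogenous to $A$, which leaves countably many choices for $D'$. The covering $D\to D'$ has degree $k\ge 2$, so it has at most $2g-2-2k\le 2g-6$ branch points. The degree and the branch points determine it up to finitely many choices. Hence these curves $D$ have at most $2g-6$ moduli.

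\vskip 2mm
\textbf{Case 2:} $D'$ has genus $g$. By Hurwitz's formula $\varphi$ is birational onto its image. We show that curves with such a map to $A$ have at most $g-2$ moduli, and that the hyperelliptic ones have $0$ moduli. This suffices, since $g-2\le 2g-6$ for $g\ge 4$.

Let $\mathcal D\to S$ be a family of smooth curves of genus $g$ over a complex manifold. Let $\varphi:\mathcal D\to A$ be a holomorphic map sending each fibre $D_s$ birationally onto its image. Fix a non-zero holomorphic $2$-form $\sigma$ on $A$. Given $v\in T_sS$, contract $\varphi^*\sigma$ with a local lift of $v$ and restrict the result to $D_s$. Two lifts differ by a vector field tangent to the curve $D_s$, so they give the same result. We obtain a linear map
\[
T_sS\lra H^0(D_s,\omega_{D_s}),\qquad v\longmapsto \alpha_v .
\]

\textbf{Claim:} If no curve in $A$ equals $\varphi(D_s)$ for infinitely many $s$, then this map is injective for some $s$.

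Otherwise the kernels form a non-zero subbundle of $TS$ over some open set, and there is a disc $\Delta\subset S$ tangent to it. Then $\varphi^*\sigma$ vanishes on the surface $\mathcal D|_\Delta$, so $\varphi$ has rank $1$ near a general point of this surface. By the constant rank theorem, the curves $\varphi(D_s)$ have an open piece in common for all $s$ in a smaller disc. Being irreducible, they coincide. This proves the Claim.

\vskip 2mm
By Remark \ref{standard}(d) we have to bound $\dim S$ when $S\to\mathcal M_g$ has finite fibres. Consider the family of all translates $\varphi|_{D_s}+a$, with base $S\times A$. The curve $\varphi(D_s)+a$ determines its normalization $D_s$, and only finitely many translations preserve it. So the Claim applies and gives $\dim S+2\le g$.

Suppose now that the curves $D_s$ are hyperelliptic, with involution $\iota$. Over a small open subset of $S$, choose a section of Weierstrass points and translate the maps so that this section goes to $0$. The divisors $x+\iota(x)$ on $D_s$ are all linearly equivalent, so $\varphi\circ\iota=-\varphi$. Since $(-1)^*\sigma=\sigma$, every $\alpha_v$ is $\iota$-invariant, and therefore zero. The Claim gives $\dim S=0$.
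\end{proof}

We now recall the topology of hyperelliptic curves of genus $g\ge 3$ (see \cite{AC}). Let $X$ be the space of monic polynomials $P$ of degree $2g+1$ with distinct roots. It carries the family of curves $y^2=P(x)$ and it maps onto $\mathcal H_g$. Take as base point a polynomial with real roots
\[
-1<a_1<\dots<a_5<1<a_6<\dots<a_{2g+1},
\]
and let $H$ be the first integral homology group of its curve. The loops $c_1,\dots,c_{2g}$ lying over the segments $[a_i,a_{i+1}]$ form a basis of $H$. With suitable orientations, the intersection form satisfies
\[
\langle c_i,c_{i+1}\rangle=1,\qquad \langle c_i,c_j\rangle=0\quad\text{if } |i-j|\ge 2 .
\]
By the Picard--Lefschetz formula, the monodromy group $\Gamma\subset Sp(H)$ contains the transvections $\tau_i(z)=z+\langle z,c_i\rangle c_i$.

Put $u=c_1+c_3$ and $w=c_1+c_3+c_5$. There is an orthogonal decomposition
\[
H=U\oplus U',\qquad U=\mathbb Zc_1+\dots+\mathbb Zc_4,\qquad U'=\mathbb Zw+\mathbb Zc_6+\dots+\mathbb Zc_{2g},
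\]
and in particular $U$ and $U'$ are unimodular. Let $p\in\End(H)$ be the projector onto $U$ with kernel $U'$.

\begin{lem}\label{ring}
The ring $R$ generated by the projectors $\gamma p\gamma^{-1}$, $\gamma\in\Gamma$, is $\End(H)$.
\end{lem}

\begin{proof}
Write $e\otimes e'$ for the endomorphism $z\mapsto\langle z,e'\rangle e$. Conjugation by $\gamma\in\Gamma$ preserves $R$ and takes $e\otimes e'$ to $\gamma e\otimes\gamma e'$. From $c_5=w-u$ we get $p\tau_5^{-1}(z)=pz+\langle z,c_5\rangle u$. Since $\langle u,c_5\rangle=0$ and $\langle pz,c_5\rangle=-\langle z,u\rangle$, it follows that
\[
\tau_5p\tau_5^{-1}-p=u\otimes c_5-c_5\otimes u=u\otimes w-w\otimes u .
\]
Multiplying on the left by $p$ we find $u\otimes w\in R$, and hence also $w\otimes u\in R$.

The elements $e\in U$ such that $e\otimes w$ and $w\otimes e$ lie in $R$ form a subgroup. It is stable under $\tau_1,\dots,\tau_4$, because these preserve $U$ and fix $w$. It contains $u$, hence $c_4=\tau_4u-u$, and in the same way $c_3,c_2,c_1$. So it is $U$.

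Now fix $e\in U$. The elements $e'\in U'$ such that $e\otimes e'$ and $e'\otimes e$ lie in $R$ form a subgroup stable under $\tau_6,\dots,\tau_{2g}$. It contains $w$, hence successively $c_6,\dots,c_{2g}$. So it is $U'$.

By unimodularity, $R$ contains $\Hom(U',U)$ and $\Hom(U,U')$. In a basis adapted to $U\oplus U'$, it thus contains the matrix units of the two off-diagonal blocks. Every other matrix unit is a product of two of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isogeny}]
Let $\mathfrak h$ be the Siegel space of complex structures on $H_{\mathbb R}$ polarized by $\langle\ ,\ \rangle$. On the universal cover $\tilde X$ of $X$ we have the period map $\tilde X\to\mathfrak h$, $t\mapsto I_t$. Let $\mathcal P$ be the closure of its image in the Euclidean topology. It is stable under $\Gamma$. Let $\mathcal J\subset\mathcal A_g$ be the closure of the locus of Jacobians if $g\ge 4$, and of the locus of hyperelliptic Jacobians if $g=3$.

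\vskip 2mm
\textbf{Step 1:} \emph{Spreading out the isogeny.}
Call a sublattice $\Lambda\subset H$ of finite index \emph{principal} if $\frac1m\langle\ ,\ \rangle$ is integral and unimodular on $\Lambda$ for some $m>0$. For $I\in\mathfrak h$, this form makes the torus $(H_{\mathbb R}/\Lambda,I)$ a ppav $A_\Lambda(I)$, and the map $A_\Lambda:\mathfrak h\to\mathcal A_g$ is holomorphic.

If $dH\subset\Lambda$, the ppav $A_\Lambda(I_t)$ form an algebraic family over the connected finite \'etale cover of $X$ which trivializes the $d$-torsion of the Jacobians. The condition $A_\Lambda(I_t)\in\mathcal J$ is Zariski closed on this cover. So it holds either for all $t$, or only over a proper closed subset of $X$. There are countably many $\Lambda$ and $C$ is very general. Hence we may take $C$ to be the curve at a point $t_0\in\tilde X$ lying over none of these proper subsets.

Now set $\Lambda=f_*H_1(D,\mathbb Z)\subset H$. By Remark \ref{standard}(a), $JD$ has Picard number $1$, so $f^*\Theta_C$ is numerically a positive multiple of $\Theta_D$. Thus $\Lambda$ is principal and $JD=A_\Lambda(I_{t_0})$ as ppav, with $f$ the natural map $H_{\mathbb R}/\Lambda\to H_{\mathbb R}/H$. By the choice of $t_0$, we have $A_\Lambda(I_t)\in\mathcal J$ for all $t$. By continuity,
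\begin{equation}\label{inJ}
A_\Lambda(\mathcal P)\subset\mathcal J .
\end{equation}

\vskip 2mm
\textbf{Step 2:} \emph{Every principal lattice $\Lambda$ satisfying \eqref{inJ} is stable under $p$.}
Let $(a_1,\dots,a_{2g+1})$ vary in a small polydisc around the roots of the base point, and consider the curves
\[
y^2=\prod_{i\le 5}(x-\varepsilon^2a_i)\prod_{j\ge 6}(x-a_j),\qquad 0<\varepsilon\le 1 .
\]
As $\varepsilon\to 0$ they tend to the stable curve formed by
\[
C_1:\ y^2=\prod_{i\le 5}(x-a_i)\qquad\text{and}\qquad C_2:\ y^2=x\prod_{j\ge 6}(x-a_j),
\]
of genera $2$ and $g-2$, meeting at one point. (To see $C_1$, substitute $(\varepsilon^2x,\varepsilon^5y)$ for $(x,y)$.) The loops $c_1,\dots,c_4$ become a basis of $H_1(C_1,\mathbb Z)$, so $U=H_1(C_1,\mathbb Z)$ and $U'=U^\perp=H_1(C_2,\mathbb Z)$. In a degeneration with one separating node, the period matrix converges to the direct sum of the period matrices of the two components \cite[Chapter III]{Fay}. Therefore $\mathcal P$ contains the complex structure $I$ for which
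\[
U_{\mathbb R}/U=JC_1,\qquad U'_{\mathbb R}/U'=JC_2 .
\]
The ppav $A_\Lambda(I)$ lies in $\mathcal J$ and is isogenous to $JC_1\times JC_2$.

Fix $a_1,\dots,a_6$ so that $JC_1$ is simple. The remaining roots range over a polydisc of dimension $2g-5$. It maps with finite fibres and Zariski dense image to the moduli space of hyperelliptic curves of genus $g-2$ (of elliptic curves, if $g=3$). By Remark \ref{standard}(c), the holomorphic map from this polydisc to $\mathcal A_g$ given by $A_\Lambda(I)$ has countable fibres. So the preimage of a subvariety of dimension at most $2g-6$ is a proper analytic subset. By Baire's theorem, Remark \ref{standard}(a) and Lemma \ref{count}, we can choose the remaining roots so that:
\begin{itemize}
\item $JC_2$ is simple and is not isogenous to $JC_1$;
\item $A_\Lambda(I)$ is not the Jacobian of a curve in $\Sigma_{JC_1}$.
\end{itemize}

By the definition of $\Sigma_{JC_1}$ and Remark \ref{standard}(b), $A_\Lambda(I)$ is then the product of two non-zero abelian subvarieties. As $JC_1$ and $JC_2$ are simple and not isogenous, the only non-zero proper abelian subvarieties of $A_\Lambda(I)$ are the images of $U_{\mathbb R}$ and $U'_{\mathbb R}$. Hence $\Lambda=(\Lambda\cap U)\oplus(\Lambda\cap U')$, that is, $p\Lambda\subset\Lambda$.

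\vskip 2mm
\textbf{Step 3:} \emph{Conclusion.}
Return to $\Lambda=f_*H_1(D,\mathbb Z)$ and let $\gamma\in\Gamma$. The lattice $\gamma^{-1}\Lambda$ is principal, and $A_{\gamma^{-1}\Lambda}(I)\cong A_\Lambda(\gamma I\gamma^{-1})$ for all $I\in\mathfrak h$. Since $\mathcal P$ is stable under $\Gamma$, this lattice also satisfies \eqref{inJ}. By Step 2 it is stable under $p$, so $\Lambda$ is stable under $\gamma p\gamma^{-1}$.

By Lemma \ref{ring}, $\Lambda$ is stable under $\End(H)$. Therefore $\Lambda=nH$, where $n$ is the greatest common divisor of all the coordinates of its elements. Division by $n$ is an isomorphism of ppav $\psi:JD=A_{nH}(I_{t_0})\to JC$, and $f=n\psi$. By Torelli's theorem, $\psi$ or $-\psi$ is induced by an isomorphism $D\cong C$.
\end{proof}

\begin{rem}
For non-hyperelliptic curves of genus $3$, Case 2 of Lemma \ref{count} only gives $g-2=1=2g-5$ moduli, and Step 2 breaks down. This is as it should be: Jacobians form a dense open subset of $\mathcal A_3$, and the theorem fails in that case.
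\end{rem}

\section{Quotients of hyperelliptic Jacobians}

We turn to Theorem \ref{quotient}. For subspaces $V,W\subset H^0(C,\omega_C)$, we denote by $V\cdot W\subset H^0(C,\omega_C^{\otimes 2})$ the span of the products of their elements. The hyperelliptic hypothesis enters only through the next lemma.

\begin{lem}\label{pencil}
Let $C$ be a hyperelliptic curve and let $W\subset H^0(C,\omega_C)$ have dimension at least $2$. There is a $2$-dimensional subspace $V\subset W$ such that
\[
V\cdot H^0(C,\omega_C)=W\cdot H^0(C,\omega_C).
\]
\end{lem}

\begin{proof}
Let $n+1$ be the genus of $C$ and let $P_k$ be the space of binary forms of degree $k$. Writing holomorphic forms as $Q(x)\,dx/y$ identifies $H^0(C,\omega_C)$ with $P_n$, compatibly with products.

Let $b$ be the greatest common divisor of the elements of $W$. Then $W\subset bP_d$, where $d=n-\deg b$ and $1\le d\le n$. Choose $bF\in W$ non-zero. For a general $bG\in W$, the form $G$ vanishes at no zero of $F$, so $F$ and $G$ are coprime. The map
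\[
P_n\oplus P_n\lra P_{n+d},\qquad (Q_1,Q_2)\longmapsto FQ_1+GQ_2,
\]
has kernel $\{(GQ,-FQ)\mid Q\in P_{n-d}\}$. Its rank is $2(n+1)-(n-d+1)=n+d+1$, so it is onto. If $V$ is the span of $bF$ and $bG$, we get $V\cdot P_n=bP_{n+d}\supset W\cdot P_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
Suppose that the statement fails for $\mathcal Y$. A dominant map of abelian varieties is a translate of a surjective homomorphism. So Remark \ref{standard}(d) gives a smooth variety $S$, families $\mathcal C\to S$ of hyperelliptic curves and $\mathcal A\to S$ of ppav, and a surjective homomorphism $f:J\mathcal C\to\mathcal A$ over $S$, such that the moduli map $S\to\mathcal Y$ is dominant with finite fibres. Choose $s\in S$ at which the period map of $\mathcal A$ is an immersion, and write $C$ and $A$ for the fibres at $s$.

Let $E=f^*H^1(A,\mathbb C)\subset H^1(C,\mathbb C)$, and let $E'$ be its orthogonal for the cup product. Both are fibres of subvariations of Hodge structure. Since the cup product is a polarization, $H^1(C,\mathbb C)=E\oplus E'$. Taking $(1,0)$-parts we get
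\[
H^0(C,\omega_C)=W\oplus W',
\]
where $W$ has dimension $g$ and is its own orthogonal in $E$.

For $v\in T_sS$, let $\xi_v\in H^1(C,T_C)=H^0(C,\omega_C^{\otimes 2})^*$ be the Kodaira--Spencer class of $\mathcal C$. Let $\nabla$ be the Gauss--Manin connection. Griffiths' formula for the differential of the period map (see \cite[Chapter 10]{Vo}) says that, up to a non-zero universal constant,
\[
\xi_v(\alpha\beta)=\int_C\nabla_v\alpha\wedge\beta\qquad\text{for }\alpha,\beta\in H^0(C,\omega_C).
\]
Here $\alpha$ is extended in any way to a local section of the Hodge bundle. If $\alpha\in W$, we can extend it by forms pulled back from $\mathcal A$, and then $\nabla_v\alpha\in E$. This has two consequences.
\begin{enumerate}[(i)]
\item Every $\xi_v$ vanishes on $W\cdot W'$, because $E$ is orthogonal to $E'$.
\item If $\xi_v$ vanishes on $W\cdot W$, then $v=0$. Indeed, in that case $\nabla_v\alpha\in W$ for all $\alpha\in W$, so $v$ is killed by the differential of the period map of $\mathcal A$.
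\end{enumerate}

Take $V\subset W$ as in Lemma \ref{pencil}. Then
\[
W\cdot W\subset V\cdot H^0(C,\omega_C)=V\cdot W+V\cdot W' .
\]
By (i) and (ii), the linear map $T_sS\to(V\cdot W)^*$ sending $v$ to the restriction of $\xi_v$ is injective. The surjection $V\otimes W\to V\cdot W$ kills $\bigwedge^2V$, so
\[
\dim\mathcal Y=\dim S\le\dim V\cdot W\le 2g-1 .
\]
This contradicts the hypothesis $\dim\mathcal Y\ge 2g$.
\end{proof}

\end{document}
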